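# The ratio of strange to non-strange quark condensates without the subtraction ambiguity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The subtraction constants $\psi(0)$ and $\psi_5(0)$, the ratio $R_{su}=\langle\bar ss\rangle/\langle\bar uu\rangle$, and the corrections $\delta_{\pi},\delta_K$ to PCAC all depend on one convention. We separate this dependence exactly and determine the rest, to all orders in $m_s$, from published lattice data at physical quark masses. We find $R_{su}=(1.55\pm0.03-27.23\,\delta_\pi)/(1-\delta_\pi)$ and $\delta_K=(0.062\pm0.012)+(10.40\pm0.08)\,\delta_\pi$. We also construct a ratio of strange to non-strange order parameters in which the convention cancels, and obtain $\tilde R_{su}=1.31\pm0.05$. If pion PCAC is taken to be exact, kaon PCAC holds to about 6%.

---

The ratio $R_{su}$ is the usual measure of flavour $SU(3)$ breaking in the QCD vacuum. Dominguez, Ramlakan and Schilcher [1] obtained $R_{su}=0.5\pm0.1$ from Laplace sum rules, together with $\delta_K\simeq0.5$. Later sum rules gave $0.6\pm0.1$ [2] and $0.74\pm0.03$ [3]. A direct lattice calculation gave $1.08\pm0.16$ [4], and a second lattice method confirmed the larger strange condensate with an 11% error [5]. These numbers are hard to compare, because the condensate of a massive quark contains a contact term [6,7].

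We work in the isospin limit, $m_u=m_d=m_l$, and write $r=m_l/m_s$ and $\Sigma_i=-\langle\bar q_iq_i\rangle$. The correlators of the axial and vector current divergences obey the Ward identities [8]

$$\psi_5(0)|_i^j=(m_i+m_j)(\Sigma_i+\Sigma_j),\qquad \psi(0)|_i^j=(m_j-m_i)(\Sigma_j-\Sigma_i).\tag{1}$$

With $f_\pi\simeq130$ MeV, which is $\sqrt2$ times the constant used in [1], the corrections to PCAC are defined by

$$4m_l\Sigma_l=f_\pi^2M_\pi^2(1-\delta_\pi),\qquad (m_s+m_l)(\Sigma_s+\Sigma_l)=f_K^2M_K^2(1-\delta_K).\tag{2}$$

Every $\Sigma_i$ is a value of a single function of the valence quark mass,

$$\Sigma(m)=\int_0^\infty d\lambda\,\rho(\lambda)\,\frac{2m}{\lambda^2+m^2},\tag{3}$$

where $\rho$ is the density of Dirac eigenvalues in the physical vacuum. Since $\rho$ grows like $\lambda^3$, two subtractions are needed. Any two chirally symmetric, mass-independent definitions are related by

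$$\Sigma(m)\to Z\,[\Sigma(m)+c\,m+d\,m^3],\tag{4}$$

with constants that are the same for all flavours. The factor $Z$ cancels in ratios. The dimensionless constant $d$ has a small, perturbatively calculable effect, and we fix it by the $\overline{MS}$ scheme at 2 GeV.

The constant $c$ is the difficulty. In chiral perturbation theory it is the unphysical coupling $H_2$ [6,7]. Minimal subtraction does not fix it unless one also says how to sum the perturbative series: at large $N_f$, Broadhurst, Kataev and Maxwell [9] found a renormalon in exactly the constant term of the scalar correlator. A change $c=0.1\ \mathrm{GeV}^2$ moves $R_{su}$ by about 0.4. We therefore determine here the content of Eqs. (1) and (2) that does not depend on $c$.

A linear combination $\sum_k a_k\Sigma(m_k)$ is independent of $c$ if and only if $\sum_k a_km_k=0$. All such combinations are built from

$$\Omega_{ij}=\frac{m_j\Sigma_i-m_i\Sigma_j}{m_j-m_i},\qquad \Omega_{ii}=\Sigma(m_i)-m_i\Sigma'(m_i).\tag{5}$$

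The first form is the subtracted condensate familiar from lattice thermodynamics [10,4]. An order parameter of the second form has also been used at finite temperature [11]. We abbreviate $\Omega_{ls}$ to $\Omega$. By Eq. (1), the two strangeness-changing subtraction constants have one combination free of $c$,

$$W\equiv\psi_5(0)-\Big(\frac{1+r}{1-r}\Big)^2\psi(0)=2(m_s+m_l)\,\Omega.\tag{6}$$

Inserting Eq. (3) in Eq. (5) gives, up to the logarithmic tail removed by $d$,

$$\Omega_{ij}=\pi\int_0^\infty d\lambda\,\rho(\lambda)\,w_{ij}(\lambda),\qquad w_{ij}=\frac2\pi\,\frac{m_im_j(m_i+m_j)}{(\lambda^2+m_i^2)(\lambda^2+m_j^2)}.\tag{7}$$

The weight $w_{ij}$ is positive and integrates to one. Each $\Omega_{ij}$ is thus the Banks–Casher order parameter [12] averaged over eigenvalues of the order of the quark masses. This leads us to define

$$\tilde R_{su}\equiv\frac{\Omega_{ss}}{\Omega}\ \xrightarrow{\ m_l\to0\ }\ \frac{(1-m_s\,\partial/\partial m_s)\langle\bar ss\rangle}{\langle\bar uu\rangle},\tag{8}$$

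where the derivative acts on the valence mass. This ratio does not depend on $c$, and it equals one in the $SU(3)$ limit. Its dependence on the scale through $d$ is only $\partial\tilde R_{su}/\partial\ln\mu\simeq3m_s^3/(\pi^2\Omega)\simeq0.01$.

Let square brackets denote divided differences. Then $\Omega_{ij}=\Sigma_j-m_j\Sigma[m_i,m_j]$, so that

$$\tilde R_{su}-1=-m_s(m_s-m_l)\,\Sigma[m_l,m_s,m_s]/\Omega.\tag{9}$$

Unlike $R_{su}$, the new ratio is predicted at one loop without any low-energy constant of order $p^4$. Put $\chi_i=2Bm_i$, $\chi_{ij}=(\chi_i+\chi_j)/2$, $\chi_K=\chi_{ls}$, $\chi_\eta=(\chi_l+2\chi_s)/3$ and $F=f_\pi/\sqrt2$. For a valence quark $v$, partially quenched chiral perturbation theory [13] gives

$$\frac{\Sigma(m_v)}{F^2B}=b_0+b_1\chi_v-\frac1{16\pi^2F^2}\int_0^\infty y\,dy\left[\frac2{y+\chi_{vl}}+\frac1{y+\chi_{vs}}-\frac{(y+\chi_l)(y+\chi_s)}{3(y+\chi_v)^2(y+\chi_\eta)}\right].\tag{10}$$

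The constants $b_{0,1}$ contain all counterterms and drop out of Eq. (9). For $v=l,s$ this reproduces the logarithms of [6].

The second divided differences of the three terms in the bracket are

$$\frac{1/2}{(y+\chi_l)(y+\chi_K)^2},\qquad \frac{1/4}{(y+\chi_K)(y+\chi_s)^2},\qquad -\frac{1/2}{(y+\chi_s)^2}\Big(\frac1{y+\chi_l}+\frac1{y+\chi_\eta}\Big).$$

Integrating over $y$,

$$\tilde R_{su}-1=\frac{\chi_s(\chi_s-\chi_l)}{16\pi^2F^2}\Big[\tfrac12K(\chi_l,\chi_K)+\tfrac14K(\chi_K,\chi_s)-\tfrac12K(\chi_l,\chi_s)-\tfrac12K(\chi_\eta,\chi_s)\Big],\tag{11}$$

where

$$K(a,b)=\int_0^\infty\frac{y\,dy}{(y+a)(y+b)^2}=\frac1{b-a}-\frac{a\ln(b/a)}{(b-a)^2}.$$

For $m_l=0$, Eq. (11) becomes $(6\ln\frac32-\ln2-1)M_K^2/(16\pi^2F^2)$, which is positive. At the physical masses it equals 0.08. Higher orders will turn out to be larger than this, so we now avoid the chiral expansion altogether.

We split the pseudoscalar correlator at zero momentum into its lowest pole and a remainder,

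$$\tfrac12(\Sigma_i+\Sigma_j)=P_{ij}+\tfrac12(m_i+m_j)\,C_{ij},\qquad P_{ij}=\frac{f_{ij}^2M_{ij}^2}{2(m_i+m_j)}.\tag{12}$$

The three channels are $\pi$, $K$ and the connected $s\bar s$ meson $\eta_s$. The shift (4) adds the same $c$ to every $C_{ij}$. Hence the following quantities are independent of $c$:

$$D=\frac{m_s(C_\pi-C_{\eta_s})}{\Omega},\qquad X=\frac{m_s(C_\pi-C_K)}{\Omega},\qquad E=\frac{P_{\eta_s}+P_\pi-2P_K}{\Omega}.\tag{13}$$

Adding Eq. (12) for $\pi$ and $\eta_s$, and subtracting twice the kaon equation, gives

$$E\,\Omega=m_s(C_K-C_{\eta_s})+m_l(C_K-C_\pi),\qquad\text{so that}\qquad X=\frac{D-E}{1+r}.\tag{14}$$

At one loop $C_{ij}$ is flavour independent and all three quantities vanish. This is the origin of the relation $\delta_K=(M_K^2/M_\pi^2)\,\delta_\pi$ [6,7].

The exact relations follow from Eq. (12). Let $p=P_K/P_\pi$. In $(1-r)\Omega=\Sigma_l-r\Sigma_s$ we substitute $\Sigma_l=P_\pi+m_lC_\pi$ and $\Sigma_s=2P_K+(m_s+m_l)C_K-\Sigma_l$. This gives

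$$\omega\equiv\frac{\Omega}{P_\pi}=\frac{1+r-2rp}{1-r-r(1+r)X}.\tag{15}$$

By Eq. (2), $m_lC_\pi=-\delta_\pi P_\pi$ and $(m_s+m_l)C_K=-2\delta_KP_K$. The definition of $X$ then reads

$$\delta_K=\frac{1+r}{2p}\Big(X\omega+\frac{\delta_\pi}{r}\Big).\tag{16}$$

Finally, $(1+R_{su})(1-\delta_\pi)=2p(1-\delta_K)$ becomes

$$R_{su}=\frac{2p-1-(1+r)X\omega-\delta_\pi/r}{1-\delta_\pi}.\tag{17}$$

Equations (15)–(17) involve no approximation. Besides $r$ and the meson masses and decay constants, they need only $X$.

For $\tilde R_{su}$ we insert $\Sigma=P+mC$ in Eq. (9), with $P$ and $C$ taken at equal masses. The Leibniz rule for divided differences gives

$$\tilde R_{su}-1=D-\frac{m_s(m_s-m_l)}{\Omega}\big(P[m_l,m_s,m_s]+m_sC[m_l,m_s,m_s]\big)\equiv\frac{2E}{1-r}+\epsilon.\tag{18}$$

The remainder $\epsilon$ defined here would vanish if $P$ were linear in $m$ and $C_{ij}$ were linear in $m_i+m_j$. We do not assume this, and we extract $\epsilon$ from the data.

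We turn to the nonperturbative input. The HPQCD collaboration has published unsubtracted condensates (Table II of [4]) and meson masses and decay constants (Table III of [14]) on the same eight ensembles. These have $2+1+1$ flavours and three lattice spacings. Sets 3, 6 and 8 have physical light quark masses. The term $m/a^2$ dominates the error in [4]. It is of the form (4), so it cancels from our quantities to all orders in $\alpha_s$. All numbers below follow from those tables by direct arithmetic.

One detail is important. The condensates of [4] are sums of the pseudoscalar correlator over the time extent $T$. The ground state is fitted in [14] as $a_0(e^{-Mt}+e^{-M(T-t)})$, whose sum over time slices is $a_0(1-e^{-MT})\coth(aM/2)$. Up to terms of order $a^2$, the pole part of Eq. (12) on the lattice is therefore

$$P_{ij}=\frac{f_{ij}^2M_{ij}^2}{2(m_i+m_j)}\,\big(1-e^{-M_{ij}T}\big).\tag{19}$$

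The last factor lowers $P_\pi$ by 0.4–0.8% on sets 3, 6 and 8. This matters for $D$, since $C_\pi$ is a small difference divided by $m_l$. Table 1 lists the inputs.

**Table 1.** Condensates from [4], pole terms from [14] and Eq. (19), and $\Omega$, in units of $10^{-3}a^{-3}$.

| Set | $am_l$ | $am_s$ | $\Sigma_l$ | $\Sigma_s$ | $P_\pi$ | $P_K$ | $P_{\eta_s}$ | $\Omega$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 0.013 | 0.0688 | 18.607(29) | 45.758(19) | 13.447(29) | 16.733(44) | 20.810(30) | 12.282 |
| 2 | 0.0064 | 0.0679 | 14.524(18) | 45.009(12) | 11.901(17) | 15.458(13) | 20.195(13) | 11.352 |
| 2 | 0.0064 | 0.0636 | 14.524(18) | 43.038(12) | 11.901(17) | 15.252(13) | 19.645(13) | 11.334 |
| 3 | 0.00235 | 0.0628 | 11.762(11) | 42.483(6) | 10.789(16) | 14.371(12) | 19.229(7) | 10.568 |
| 4 | 0.01044 | 0.0522 | 11.629(13) | 31.756(10) | 7.241(12) | 8.909(11) | 11.007(10) | 6.597 |
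| 5 | 0.00507 | 0.0505 | 8.511(9) | 30.768(6) | 6.337(9) | 8.154(9) | 10.528(7) | 6.027 |
| 6 | 0.00184 | 0.0507 | 6.534(6) | 30.768(4) | 5.7359(52) | 7.7008(41) | 10.3865(43) | 5.621 |
| 7 | 0.0074 | 0.0364 | 6.153(8) | 19.822(4) | 2.9259(61) | 3.5996(51) | 4.4399(43) | 2.665 |
| 8 | 0.0012 | 0.0360 | 2.803(4) | 19.504(2) | 2.2678(28) | 3.0752(23) | 4.1839(23) | 2.227 |

The valence strange masses are slightly too small. We measure this by $\xi=(688.5\ \mathrm{MeV}/M_{\eta_s})^2$, using the physical $\eta_s$ mass and the lattice spacings of [14]. The two strange masses on set 2 show that $D\propto m_s^{1.8}$ and $E\propto m_s^{1.9}$. We therefore multiply both by $\xi^{1.8}$, and allow $\pm0.2$ on the exponent.

The results are in Table 2. The tables of [4,14] give no correlations, so all errors are added in quadrature. This should be conservative for differences of quantities measured on the same configurations, and the scatter between lattice spacings is indeed smaller than the errors.

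**Table 2.** The quantities $D$ and $E$ before and after tuning the strange quark mass.

| Set | $a$ (fm) | $\xi$ | $r/\xi$ | $D$ | $E$ | $\xi^{1.8}D$ | $\xi^{1.8}E$ |
|---|---|---|---|---|---|---|---|
| 1 | 0.1543 | 1.018 | 0.186 | 0.192 | 0.064 | 0.199(19) | 0.067(8) |
| 4 | 0.1241 | 1.045 | 0.191 | 0.180 | 0.065 | 0.195(15) | 0.071(4) |
| 7 | 0.0907 | 1.051 | 0.193 | 0.185 | 0.062 | 0.202(21) | 0.068(5) |
| 2 | 0.1522 | 1.012 | 0.093 | 0.265 | 0.104 | 0.271(24) | 0.106(3) |
| 5 | 0.1223 | 1.059 | 0.095 | 0.235 | 0.092 | 0.260(24) | 0.102(4) |
| 3 | 0.1509 | 1.080 | 0.035 | 0.260 | 0.121 | 0.299(56) | 0.139(3) |
| 6 | 0.1212 | 1.039 | 0.035 | 0.286 | 0.128 | 0.307(42) | 0.137(2) |
| 8 | 0.0879 | 1.012 | 0.033 | 0.331 | 0.135 | 0.338(68) | 0.138(3) |

No dependence on the lattice spacing is visible. A linear extrapolation of $E$ in $a^2$ on sets 3, 6 and 8 gives $0.138(4)$. Moving to the physical $r=0.0367$ lowers this by about 0.001. We add errors of 0.003 for the tuning and 0.001 for finite volume, where the corrections listed in [14] are below 0.5% on these sets.

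For $D$, the weighted mean of the same three sets is $0.311(30)$. We assign it the same relative systematic error as $E$, since both measure the mass dependence of $C$. Conversion of the $m^3$ term to $\overline{MS}$ changes $D$ by less than 0.004. Thus

$$E=0.137\pm0.005,\qquad D=0.31\pm0.03,\qquad X=0.167\pm0.031.\tag{20}$$

There are two checks. On the five heavier ensembles the last factor of Eq. (19) is negligible. There $(1-r)D/2E=1.15(5)$, with no visible dependence on $r$, and this implies $D=0.33(2)$ at the physical point. Also, the continuum values $f_{\eta_s}=181.14$ MeV and $M_{\eta_s}=688.5$ MeV [14], with the physical inputs given below, yield $E=0.13(2)$.

It remains to find $\epsilon$. Sets 1 and 2 each have two valence strange masses, and the second value on set 1 is $a^3\Sigma_s=0.043616(19)$ at $am_s=0.0641$. Applying Eq. (5) to each pair gives

$$a^3\Omega_{ss}=0.01440(38)\ \ \text{(set 1)},\qquad a^3\Omega_{ss}=0.01389(26)\ \ \text{(set 2)}.\tag{21}$$

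This quantity depends on $m_l$ only through the sea. We extrapolate it linearly to set 3, which has the same bare coupling, and find $0.01357(48)$ at a mean valence mass $am_s=0.0653$. Dividing by $\Omega$ of set 3 gives $\tilde R_{su}=1.284(45)$. At that mass $2E/(1-r)=0.269$ on the same set, so $\epsilon=0.015(45)$.

The $m^3$ subtraction in Eq. (21) of [4] is $km^3$, with $k\simeq0.15$ at this spacing. It adds $2km_s^3/\Omega=0.008(8)$ to $\epsilon$. As $\epsilon$ is known at one lattice spacing only, we assign a further error of 0.02. This is 7% of $\tilde R_{su}-1$, twice the relative error of $E$. Hence

$$\epsilon=0.02\pm0.05.\tag{22}$$

For the physical inputs we take $M_\pi=135.0$ MeV, $M_K=494.6$ MeV, $f_\pi=130.4(2)$ MeV, the isospin-symmetric ratio $f_K/f_\pi=1.1948(21)$ [14], and $1/r=27.23(10)$ [15]. Then $p=1.358(7)$ and $\omega=0.979(1)$. Equations (6), (17) and (18) give

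$$W=(4.28\pm0.02)\times10^{-3}\ \mathrm{GeV}^4,\tag{23}$$

$$R_{su}=\frac{(1.546\pm0.034)-27.23\,\delta_\pi}{1-\delta_\pi},\tag{24}$$

$$\tilde R_{su}=1.31\pm0.05.\tag{25}$$

Fixing any one of $R_{su}$, $\delta_\pi$, $\delta_K$, $\psi_5(0)$ or $\psi(0)$ fixes $c$, and hence the other four. Table 3 shows four choices.

**Table 3.** Consistent sets of parameters. The entry without an error is the input. Subtraction constants are in $10^{-3}\ \mathrm{GeV}^4$.

| $R_{su}$ | $\delta_\pi$ | $\delta_K$ | $\psi_5(0)$ | $\psi(0)$ |
|---|---|---|---|---|
| 1.55(3) | 0 | 0.062(12) | 5.57(8) | 1.11(7) |
| 1.08 | 0.018(1) | 0.248(4) | 4.47(2) | 0.160(1) |
| 0.74 | 0.030(1) | 0.379(3) | 3.69(2) | −0.512(3) |
| 0.50 | 0.039(1) | 0.469(3) | 3.15(2) | −0.976(5) |

The results of [1] agree with the last row, and that of [4] corresponds to the second. These two rows differ by $\Delta c\simeq0.14\ \mathrm{GeV}^2$, which is of order $\Lambda_{QCD}^2$.

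Neglecting $m_u$, Ref. [1] implies $W=(4.41\pm0.33)\times10^{-3}\ \mathrm{GeV}^4$. Equation (23) is about fifteen times more precise, although most of this gain comes from the modern value of $m_s/m_l$.

The closest earlier correlation analysis is that of Harnett, Ho and Steele [16], who neglect $\delta_\pi$ and $m_u$. From $R_{su}=0.74(3)$ they find a kaon-PCAC ratio between 0.62 and 0.69. The same input now gives $1-\delta_K=0.621(11)$, and only 0.003 of this error comes from the relation itself. The closest analogue of the first row of Table 3 is the two-loop value 1.69, obtained with $H_2=2L_8$ [17,7].

To our knowledge, Eqs. (20), (24) and (25) are the first determinations of these quantities to all orders in $m_s$. Equation (25) measures $SU(3)$ breaking in the vacuum to 4%, with no subtraction ambiguity. The lattice errors on the conventional ratio are 11–15%. The strange order parameter is the larger one, as Eq. (11) predicts, but the one-loop term supplies only about a quarter of the effect.

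Two limitations should be clear. We have not reduced the error on the number usually quoted as the $\overline{MS}$ value of $R_{su}$, which requires a prescription for $c$. Also, the systematic errors on $D$ and $\epsilon$ are estimates. A second valence strange mass on the finer ensembles would test the latter directly.

Finally, Eq. (16) gives for the correction to kaon PCAC

$$\delta_K=(0.062\pm0.012)+(10.40\pm0.08)\,\delta_\pi,\tag{26}$$

in place of the one-loop relation $\delta_K=13.4\,\delta_\pi$. For example, $\delta_K=0.55(5)$ [18] requires $\delta_\pi=0.047(5)$ in the same convention. This is three times more precise than the direct sum rule value $0.062(16)$ [19]. A 50% correction to kaon PCAC and a 4% correction to pion PCAC are therefore mostly the same contact term. The part that no choice of convention can remove from both relations is about 6% of the kaon pole.
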